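\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\def\de{\delta}
\def\om{\omega}
\def\eps{\varepsilon}
\def\av#1{\langle #1\rangle}
\def\sect#1{\bigskip\centerline{\bf #1}\nopagebreak\medskip}

\title{EXACT STABILITY CRITERIA FOR ROTATIONAL STATES\\
OF CLOSED STRING WITH MASSIVE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Small disturbances of planar uniform rotations are studied for a closed
Nambu-Goto string with any number of point masses. For rectilinear states
the exponentially growing modes are counted exactly. If a state has energy
$E$ and $N\ge1$ points of total mass $m_c$ at the rotational center, there
are $N$ such modes for $m_c<E/2$ and $N-1$ otherwise. Their frequencies are
purely imaginary. For hypocycloidal states we prove a general bound on the
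number of growing modes. It gives stability of the triangle states of the
$\Delta$ baryon model for all masses and energies, and a necessary and
sufficient criterion for the string with one mass. Earlier spectral
calculations omit a factor in one boundary condition. When it is restored,
the oscillatory instabilities reported for central and triangle states
disappear.
\end{abstract}

\sect{1. Introduction}

A closed relativistic string carrying $n$ point masses serves as a model of a
baryon (the $\Delta$ configuration, $n=3$) or of a glueball \cite{Tr,Cl}.
Excited hadrons are associated with its rotational states, that is, planar
uniform rotations. These states fall into three classes \cite{Cl}. In
hypocycloidal states the string consists of arcs of a hypocycloid. In linear
states it is folded along a rotating line, with the masses at the folds.
Central states are also rectilinear, but some masses rest at the center.

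The work closest to ours is Sharov's paper \cite{Sh}, summarized later in
Ref.~\cite{Sh10}. It treats linear states with $n=2$ and central states with
$n=3$ and one central mass $m_3$. The former are found to be stable, and the
latter to have an imaginary frequency for $0<m_3<E-m_3$. Further complex
frequencies are reported there, some of them for $m_3>E-m_3$, so the actual
stability boundary is known only from numerical root finding.

The case $n=1$ was considered in Refs.~\cite{MS,Sh06}; the second paper
concludes that all its hypocycloidal states are unstable. For triangle states
with $n=3$, in contrast, simulations indicate stability \cite{IB,Sh00}.
Fluctuations of the linear state with two masses were also studied in
Ref.~\cite{SW}, and rotating Newtonian triangles with general central forces
in Ref.~\cite{Newt}.

Here all three classes are treated together, for arbitrary $n$, masses, and
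numbers of folds or cusps. In Sect.~2 we correct a boundary condition used in
Refs.~\cite{Cl,Sh,Sh10,Sh06}. In Sects.~3 and 4 we find a conserved quadratic
form with at most one negative square per mass and use it to count growing
modes. Counting by an indefinite conserved form is an idea of Pontryagin and
Krein (see Refs.~\cite{KM,LZ}); the version we need is proved below. Sect.~5
solves the problem for all linear and central states, Sect.~6 deals with
hypocycloidal states, and Sect.~7 with the increment of instability. No
numerical calculation is used.

\sect{2. Dynamics and rotational states}

The string with tension $\gamma$ and masses $m_j>0$ moves in Minkowski space
$R^{1,3}$ with the action
$$
A=-\gamma\int\sqrt{(\dot X,X')^2-\dot X^2X'^2}\;d\tau\,d\s
-\sum_{j=1}^n m_j\int\sqrt{\dot x_j^2}\;d\tau .
$$
The world lines $x_j$ cut the world surface into $n$ sheets. Sheet $j$ joins
the points $j$ and $j+1$ (mod $n$). On each sheet we choose its own
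orthonormal coordinates, so that
\be
X=\tfrac12\big[\Psi_+(\tau+\s)+\Psi_-(\tau-\s)\big],\qquad
(\Psi'_\pm)^2=0 .
\label{gen}\ee
As in Ref.~\cite{Sh}, the null curves $\Psi_\pm$ are smooth. This allows
massless cusps and folds moving at the speed of light.

Consider a massive point with proper time $\lambda$ and velocity
$u=dx/d\lambda$. We label the sheet that begins at this point by $>$ and the
sheet that ends there by $<$. Since $x=\frac12(\Psi_++\Psi_-)$ on both sheets,
along the world line we have
\be
\frac{d\Psi_{>\pm}}{d\lambda}=u\pm T_>,\qquad
\frac{d\Psi_{<\mp}}{d\lambda}=u\pm T_< .
\label{T}\ee
These vectors are null, so $T_>$ and $T_<$ are unit spacelike vectors
orthogonal to $u$. They point along the two string segments in the rest frame
of the mass. The boundary term in the variation of the action of a sheet is
$\mp\gamma\int(\de x,\,X'd\tau+\dot Xd\s)$, and
$X'd\tau+\dot Xd\s=\frac12(d\Psi_+-d\Psi_-)$. Hence
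\be
m\,\frac{du}{d\lambda}=\gamma\,(T_>+T_<).
\label{eom}\ee

In Refs.~\cite{Cl,Sh,Sh10,Sh06} the $n$-th world line is written as
$X(\tau,0)=X(\tau^*(\tau),2\pi)$. In this gauge Eq.~(\ref{eom}) reads
\be
m_n\frac{du}{d\tau}+\gamma\Big[\frac{d\tau^*}{d\tau}\,X'(\tau^*,2\pi)
-X'(\tau,0)\Big]=0 .
\label{corr}\ee
The factor $d\tau^*/d\tau$ is absent in those papers. Without it, one segment
pulls with the force $\gamma\,d\tau/d\tau^*$ instead of $\gamma$. The factor
equals 1 for rotational states, so their classification is unaffected. But for
$\tau^*=\tau+\mbox{const}+\de(\tau)$ it contributes a term proportional to
$\dot\de$ to the equations for disturbances in the rotational plane. We work
with Eq.~(\ref{eom}) throughout.

We choose units in which $\gamma$ and the angular velocity $\Omega$ equal 1;
masses and energies are then measured in $\gamma/\Omega$. After rescaling and
shifting the coordinates on each sheet, the rotational states of
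Ref.~\cite{Cl} take the form
\be
\frac{d\Psi_\pm}{d\theta}=(1\pm b)\,\ell(\theta),\qquad
\ell(\theta)=(1,\cos\theta,\sin\theta,0),\qquad\theta=\tau\pm s,
\label{rot}\ee
\be
t\equiv X^0=\tau+bs+\mbox{const},\qquad
X^1+iX^2=-ie^{i\tau}(\cos s+ib\sin s).
\label{rotX}\ee
The constant $b\in[0,1)$ is common to all sheets. Hypocycloidal states have
$b>0$, and linear and central states have $b=0$. Cusps or massless folds are at
$s\in\pi\mathbb Z$. Each mass has a constant coordinate $s$, the speed $v$ with
$v^2=\cos^2s+b^2\sin^2s$, the Lorentz factor $g=(1-v^2)^{-1/2}$ and the energy
$E_j=m_jg_j$. We often omit the index $j$.

For a moving mass let $f_1$, $f_2$ be the unit vectors orthogonal to $u$ and
directed along its velocity and towards the center. Their time components are
$gv$ and $0$. From now on a dot denotes $d/dt$, and
\be
\dot u=gvf_2,\qquad\dot f_1=gf_2,\qquad\dot f_2=-gf_1+gv\,u .
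\label{frame}\ee
By Eq.~(\ref{rotX}), the unit vector $g\,\partial_sX$ has the components $b/v$
and $\cot s/(gv)$ in this basis. It equals $T_>$ on one side of the mass and
$-T_<$ on the other. Eq.~(\ref{eom}) requires the sum of the $f_2$-components
of $T_>$ and $T_<$ to be $mg^2v>0$. Therefore
\be
\begin{array}{c}
T_>=Cf_1+Sf_2,\qquad T_<=-Cf_1+Sf_2,\qquad C^2+S^2=1,\\[1mm]
vC=b,\qquad E_jgv=2S,\qquad gvS=\cot s_j,
\end{array}
\label{CS}\ee
where $s_j\in(0,\pi/2]$ is the initial value of $s$ on sheet $j$. For a central
mass ($v=0$) we put $f_1=T_>$ and $f_2=\dot f_1$. Then Eqs.~(\ref{frame}) and
(\ref{CS}) hold with $C=1$, $S=0$.

A sheet with $k_j$ cusps is the strip $s_j\le s\le(k_j+1)\pi-s_{j+1}$. We
denote its width by $L_j>0$ and put $L=\sum L_j$. Integrating
$\frac12(d\Psi^0_+-d\Psi^0_-)$ over a section $t={}$const, we get the energy of
the state:
\be
E=(1-b^2)L+\sum_{j=1}^nE_j .
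\label{E}\ee

Stability will be governed by the numbers
\be
d_j=1+v_j^2-2C_j^2=v_j^2+\cos\varphi_j,
\label{d}\ee
where $\varphi_j$ is the angle between $T_>$ and $T_<$. We call a massive point
{\sl inner} if $d_j<0$, and denote the number of inner points by $N$. For $b=0$
the inner points are exactly the central ones.

\sect{3. Stability problem for rotational states}

A disturbance is a smooth solution of the linearized equations
(\ref{gen})--(\ref{eom}), taken up to reparametrization. We call it
{\sl growing} if its components in the rotating frame are finite sums of terms
proportional to $t^ke^{zt}$ with Re$\,z>0$. Such a disturbance tends to zero as
$t\to-\infty$. We denote by $\nu$ the dimension of the space of growing
disturbances and call the state {\sl stable} if $\nu=0$.

This is the criterion of Ref.~\cite{Sh}, whose frequency is $\xi=i\om z$ with
$\om=L/(2\pi)$. It allows power growth of the coordinates, which is produced
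already by a boost of the state.

Disturbances in the rotational plane and orthogonal to it decouple. We begin
with the former. To remove the reparametrizations, we parametrize the world
lines by proper time, with $t=g\lambda+{}$const, and each disturbed null curve
by the direction angle of its tangent:
\be
\frac{d\Psi_\pm}{d\theta}=\rho_\pm(\theta)\,\ell(\theta),\qquad
\rho_\pm=1\pm b+\psi_\pm(\theta),\qquad\psi_\pm=U\pm Y .
\label{psi}\ee
The small functions $\psi_+$ and $\psi_-$ depend on $t+(1-b)s$ and $t-(1+b)s$,
respectively. So in the coordinates $t,s$
\be
\partial_sU=\dot Y-b\,\dot U,\qquad\partial_sY=\dot U-b\,\dot Y .
\label{bulk}\ee

Now consider a massive point. Let $T$ be $T_>$ or $T_<$, and let $T^\perp$ be
this vector turned by $\pi/2$ in the plane $f_1,f_2$. The variations preserving
the orthonormality of $u$ and $T$ are
\be
\de u=g(\chi f_1+\eta f_2)=g(pT+rT^\perp),\qquad
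\de T=g(p\,u+\eps T^\perp).
\label{var}\ee
Here $p=\pm C\chi+S\eta$ and $r=-S\chi\pm C\eta$, and we write
$\eps=\eps_0\pm\eps_1$. The upper signs refer to the side $>$ and the lower
ones to the side $<$.

Fix one side and write its two null vectors as $u\pm T=w\,\ell(\theta)$, where
$w=g\pm T^0$. The unit vector $T^\perp$ is orthogonal to both of them and has
the time component $-gvS$. So $T^\perp=\pm\ell'-gvS\,\ell$. By
Eq.~(\ref{var}),
$$
\de(u\pm T)=g\big[\pm p\,(u\pm T)+(r\pm\eps)T^\perp\big].
$$
Comparing this with $\de w\,\ell+w\,\de\theta\,\ell'$, we find
\be
w\,\de\theta=g(\eps\pm r),\qquad\de w=g\big[\pm pw-gvS(r\pm\eps)\big].
\label{dth}\ee
Eqs.~(\ref{T}) and (\ref{psi}) give $\rho g\dot\theta=w$, and $\dot\theta=1$ in
the undisturbed state. Hence
$$
\de\rho=g^{-1}(\de w-w\,\de\dot\theta)
=(gv\chi-\dot\eps)\pm(gp-gvS\eps-\dot r),
$$
where we used $pT^0-gvSr=\de u^0/g=gv\chi$. The first bracket equals $U$. The
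second equals $Y$ on the side $>$ and $-Y$ on the side $<$. With the notation
$[F]=F_>-F_<$ and $\av F=\frac12(F_>+F_<)$, this means
\be
\begin{array}{ll}
\av U=gv\chi-\dot\eps_0,\qquad&[U]=-2\dot\eps_1,\\[1mm]
\av Y=gC\chi-C\dot\eta-gvS\eps_1,\qquad&[Y]=2S(\dot\chi+g\eta-gv\eps_0).
\end{array}
\label{kin}\ee

We linearize Eq.~(\ref{eom}) using Eqs.~(\ref{frame}) and (\ref{CS}). Its
$u$-component is an identity, and the other two are
\be
\dot\chi-g\eta+gv\eps_0=0,\qquad\dot\eta+g\chi=2C\eps_1/E_j .
\label{dyn}\ee
Since $gvS=2S^2/E_j$, the second line of Eqs.~(\ref{kin}) becomes
\be
\av Y=2gC\chi-2\eps_1/E_j,\qquad[Y]=4S\dot\chi .
\label{eps1}\ee
We differentiate the first equation (\ref{dyn}) and exclude $\dot\eta$,
$\dot\eps_0$ and $\eps_1$. Three conditions remain at each massive point:
\be
\begin{array}{c}
[Y]=2E_jgv\,\dot\chi,\qquad[U]=E_j\big(\av{\dot Y}-2gC\dot\chi\big),\\[1.5mm]
\ddot\chi+g^2d\,\chi=g\big(v\av U-C\av Y\big).
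\end{array}
\label{jump}\ee

Conversely, take a growing solution $(U,Y,\chi_j)$ of Eqs.~(\ref{bulk}) and
(\ref{jump}). Eq.~(\ref{eps1}) determines $\eps_1$. The second equation
(\ref{dyn}) and the first equation (\ref{kin}) determine $\eta$ and $\eps_0$ by
integration from $t=-\infty$. By the last equation (\ref{jump}), the quantity
$\dot\chi-g\eta+gv\eps_0$ is constant, and it vanishes at $t=-\infty$. So all
of Eqs.~(\ref{kin}) and (\ref{dyn}) hold. Eq.~(\ref{dth}) now gives
$\de\theta$, and integration from $-\infty$ gives $\de\Psi_\pm$ and $\de x_j$.
The variation of $x-\frac12(\Psi_++\Psi_-)$ along a world line is constant by
Eq.~(\ref{T}), so it also vanishes. Each step is unique. Thus {\sl growing
disturbances in the rotational plane correspond one-to-one to growing solutions
of Eqs.~(\ref{bulk}), (\ref{jump})}.

This system has a conservation law. For real solutions Eqs.~(\ref{bulk}) give
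$$
2\,\partial_s(UY)=\partial_t(U^2+Y^2-2bUY),
$$
and Eqs.~(\ref{jump}) give
$$
2[UY]=2[U]\av Y+2\av U[Y]
=E_j\frac d{dt}\big(\av Y^2+2\dot\chi^2+2g^2d\,\chi^2\big).
$$
The string is closed, so $\int\partial_s(UY)\,ds+\sum[UY]=0$. Here and below
$\int ds$ extends over all sheets. Hence the form
\be
H=\int(U^2+Y^2-2bUY)\,ds
+\sum_{j=1}^nE_j\big(\av Y_j^2+2\dot\chi_j^2+2g_j^2d_j\chi_j^2\big)
\label{H}\ee
does not depend on time, and neither does the corresponding bilinear form.
Since $b<1$, the only negative terms in $H$ are the $N$ terms with $d_j<0$.

For an orthogonal disturbance $\de X^3(\tau,s)$ we put $U=\partial_s\de X^3$
(at fixed $\tau$) and $Y=\partial_\tau\de X^3$. These functions satisfy
Eqs.~(\ref{bulk}), while continuity and Eq.~(\ref{eom}) give $[Y]=0$ and
$[U]=E_j\dot Y$. So the form (\ref{H}) without the $\chi$-terms is conserved.
It is positive definite, and for a growing disturbance it tends to zero as
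$t\to-\infty$. Hence no rotational state has growing orthogonal disturbances.

\sect{4. Disturbances in the rotational plane}

If all $d_j\ne0$, Eqs.~(\ref{bulk}), (\ref{jump}) have stationary solutions:
$U$ and $Y$ are constants common to all sheets, and
$\chi_j=(v_jU-C_jY)/(g_jd_j)$. We use them only as auxiliary solutions of this
system. On them $H$ equals
\be
W(U,Y)=EY^2+L(U-bY)^2+2\sum_{j=1}^n\frac{E_j}{d_j}\,(v_jU-C_jY)^2 .
\label{W}\ee
We also write $W$ for the $2\times2$ matrix of this form, and denote by
$\kappa$ the number of its nonpositive eigenvalues. If some $d_j=0$, we put
$\kappa=0$.

Let $\cal G$ be the space of real growing solutions, and let $\cal S$ be a
$\kappa$-dimensional space of stationary solutions on which $W\le0$. Letting
$t\to-\infty$, we see that $\cal G$ is $H$-orthogonal to itself and to
$\cal S$. So $H\le0$ on ${\cal G}\oplus{\cal S}$.

Suppose that $\nu+\kappa>N$. Then ${\cal G}\oplus{\cal S}$ contains a nonzero
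solution with $\chi_j(0)=0$ at all inner points. Let $H_+\ge0$ be the form
(\ref{H}) with $|d_j|$ in place of $d_j$. For this solution $H_+(0)=H\le0$, so
$H_+(0)=0$. Moreover,
$$
|\dot H_+|=\Big|\,8\sum_{d_j<0}E_jg_j^2d_j\chi_j\dot\chi_j\Big|
\le\mbox{const}\cdot H_+ .
$$
Thus $H_+\equiv0$, that is, $U=Y=\dot\chi_j=0$ for all $t$. A solution constant
in time coincides with its component in $\cal S$, and this component vanishes
because $U=Y=0$. This contradiction proves that $\nu\le N-\kappa$.

To obtain a sufficient condition of instability, let all $d_j\ne0$ and consider
solutions proportional to $e^{zt}$. After exclusion of $\chi_j$,
Eqs.~(\ref{jump}) become
\be
\begin{pmatrix}[Y]\\ {[U]}\end{pmatrix}
=zK_j\begin{pmatrix}\av U\\ \av Y\end{pmatrix},\quad
K_j(z)=E_j\begin{pmatrix}0&0\\0&1\end{pmatrix}
+\frac{2E_jg^2}{z^2+g^2d}\begin{pmatrix}v^2&-vC\\-vC&C^2\end{pmatrix}.
\label{K}\ee
Put $O=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
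and let $K$ be the block diagonal matrix with the blocks $OK_jO$. Let $y$ be
the column of the $2n$ amplitudes $\av{\psi_\pm}_j$. By Eq.~(\ref{K}), the
waves $(\psi_{+>},\psi_{-<})$ arriving at the masses form the column
$(1+\frac z2K)y$, and the departing waves $(\psi_{+<},\psi_{->})$ form the
column $(1-\frac z2K)y$.

A departing wave $\psi_\pm$ reaches the neighboring mass with the factor
$e^{-z(1\mp b)L_j}$. Let $P(z)$ be the matrix of this transfer. The spectral
equation is
\be
\Delta(z)\equiv\prod_{j=1}^n(z^2+g_j^2d_j)\cdot
\det\Big[1+\frac z2K-P\Big(1-\frac z2K\Big)\Big]=0 .
\label{Delta}\ee
The function $\Delta$ is the determinant of the full system for $y$ and
$\chi_j$. So it is entire and real for real $z$, and each of its roots gives a
nonzero solution.

For large $z>0$ we have $K\ge0$, hence
$\|(1-\frac z2K)(1+\frac z2K)^{-1}\|\le1$. Also $\|P\|<1$, and therefore
$\Delta(z)>0$.

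For small $z$ the matrix in Eq.~(\ref{Delta}) equals
$$
1-P_0+z\big[\Lambda P_0+\tfrac12(1+P_0)K(0)\big]+{\cal O}(z^2).
$$
Here $P_0$ is a permutation matrix consisting of two cycles of length $n$, and
$\Lambda$ is diagonal with the entries $(1\mp b)L_j$. The kernel of $1-P_0$ is
spanned by two unit vectors, each constant on one cycle and zero on the other.
On the orthogonal complement of the kernel, $1-P_0$ has the determinant $n^2$.
The square bracket, projected onto the kernel, is
$$
\frac1n\Big[L\,\mbox{diag}(1-b,\,1+b)+\sum_jOK_j(0)O\Big]=\frac1n\,OWO .
$$
Hence $\Delta(z)=z^2\det W\prod g_j^2d_j+{\cal O}(z^3)$. If $(-1)^N\det W<0$,
the function $\Delta$ changes sign on $(0,\infty)$. We have proved the
following.

\medskip
{\bf(A)} {\sl For every rotational state
\be
\nu\le N-\kappa .
\label{bound}\ee
In particular, the state is stable if $v_j^2+\cos\varphi_j\ge0$ for all $j$.
If all $d_j\ne0$ and $(-1)^N\det W<0$, it is unstable.}
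\medskip

The inequality $\det W\le0$ implies $\kappa\ge1$. So for $N=1$ and all
$d_j\ne0$ the two conditions are complementary: {\sl such a state is unstable
if and only if $\det W>0$, and then $\nu=1$}.

\sect{5. Linear and central states}

Let $b=0$. A moving mass has $C=0$ and $d=1+v^2$, so all linear states are
stable by (A). A central mass has $v=0$, $C=1$ and $d=-1$. Let there be
$N\ge1$ central masses with the sum $m_c$. Then
$$
W=\Big(L+2\sum_{v_j>0}\frac{E_jv_j^2}{1+v_j^2}\Big)U^2+(E-2m_c)\,Y^2 .
$$
Thus $\kappa=0$ for $m_c<E/2$ and $\kappa=1$ for $m_c\ge E/2$. We show that the
bound (\ref{bound}) is attained by modes with real $z\in(0,1)$.

For such modes $Y=U'/z$, where the prime means $d/ds$, and $U''=z^2U$. The
matrices (\ref{K}) are diagonal, and the conditions at the masses are
\begin{align}
[U']&=A_j(z)\av U,& [U]&=E_j\av{U'}&&(v_j>0),\label{mov}\\
[U']&=0,& [U]&=-m_j\frac{1+z^2}{1-z^2}\,\av{U'}&&(v_j=0).\label{cen}
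\end{align}
Here $A_j(z)=2E_jg_j^2v_j^2z^2/(z^2+g_j^2d_j)$ increases with $z$ from
$A_j(0)=0$. On functions $U$ belonging to the Sobolev space $H^1$ on each
segment, consider the form
\be
q_z(U)=\int(U'^2+z^2U^2)\,ds
+\sum_{v_j>0}\Big(A_j\av U_j^2+\frac{[U]_j^2}{E_j}\Big).
\label{q}\ee
Its minimum for prescribed jumps $[U]_j=a_j$ at the central points is a
quadratic form $a^TG(z)\,a$ on $R^N$.

For $z>0$ the form $q_z$ is coercive, so the minimizer exists and $G(z)>0$.
Integration by parts in the first variation of $\frac12q_z$ gives the boundary
terms $-[U']\av{\de U}-\av{U'}[\de U]$ at each mass. Variations with fixed $a$
show that the minimizer satisfies $U''=z^2U$, Eqs.~(\ref{mov}) and the first
equation (\ref{cen}). Variations of $a$ then give $\av{U'}_j=-(Ga)_j$ at the
central points. So the remaining condition (\ref{cen}) is
\be
F(z)\,a=0,\qquad F(z)=G(z)-\frac{1-z^2}{1+z^2}\;\mbox{diag}\,(m_j^{-1}).
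\label{F}\ee

At $z=0$ we use the identity $\int U'ds+\sum_{v_j>0}[U]_j=-\sum a_j$ and the
equality $L+\sum_{v_j>0}E_j=E-m_c$. The Cauchy--Schwarz inequality gives
\be
a^TG(0)\,a=\frac{\big(\sum a_j\big)^2}{E-m_c}.
\label{G0}\ee
The minimum is attained at a function $U_0$ for which $U_0'$ and all
$[U_0]_j/E_j$ with $v_j>0$ equal the same constant.

The matrix $G(z)$ is nondecreasing together with $q_z$. It is continuous for
$z>0$, because $q_{z'}/q_z\to1$ uniformly in $U$ as $z'\to z$. It is continuous
at $z=0$, because $q_0(U_0)\le a^TG(z)a\le q_z(U_0)$. So the eigenvalues of
$F(z)$ are continuous and strictly increasing on $[0,1]$, and they are positive
at $z=1$.

If we multiply $F(0)$ on both sides by diag$\,(m_j^{1/2})$, we get a matrix
with $N-1$ eigenvalues $-1$ and one eigenvalue $(2m_c-E)/(E-m_c)$. Hence $F(0)$
has exactly $N-\kappa$ negative eigenvalues. Each of them passes through zero
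once in $(0,1)$. This gives $N-\kappa$ independent growing modes, and by
Eq.~(\ref{bound}) there are no others. The result is as follows.

\medskip
{\bf(B)} {\sl For any number of masses and folds, every linear state is stable.
A central state with $N$ central points of total mass $m_c$ has exactly
\be
\nu=\begin{cases}N,& m_c<E/2,\\ N-1,& m_c\ge E/2\end{cases}
\label{count}\ee
growing modes. In the rotating frame they are proportional to $e^{z\Omega t}$
with real $z\in(0,1)$.}
\medskip

In particular, a state with two or more central masses is unstable however
heavy they are. For one central mass, the condition $m_3<E-m_3$ of
Ref.~\cite{Sh} is necessary as well as sufficient for instability.

The complex frequencies $\xi^\diamond$ and $\xi^\triangle$ of that paper do not
occur in the dynamics defined by the action. For example, in its case $Q_1=1$,
$Q_2=1/4$ the threshold $E-m_3$ is about $38.1\,m_1$, and instability is
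reported up to $m_3\simeq67.5\,m_1$. By Eq.~(\ref{count}) the states between
these values are stable.

\sect{6. Hypocycloidal states}

Let $b>0$, so that $v_j$, $C_j$ and $S_j$ are positive. We define the angles
$\beta_j\in(0,\pi)$ by
\be
\tan\frac{\beta_j}2=b\tan s_j=\frac{C_j}{g_jS_j}.
\label{beta}\ee
They are the angles between adjacent segments in the frame of the rotational
center. Let $M=n+\sum k_j$ be the total number of masses and cusps.

By Eq.~(\ref{rotX}), the polar angle along a section $t={}$const equals
$\arg(\cos s+ib\sin s)-bs+{}$const. It increases with $s$, and its increment on
sheet $j$ is $(k_j+1)\pi-\frac12(\beta_j+\beta_{j+1})-bL_j$. The total
increment is $2\pi M_0$ with an integer $M_0\ge1$. Hence
\be
\sum_{j=1}^n\beta_j+bL=\pi(M-2M_0).
\label{close}\ee
So $M\ge3$. The states with $M=3$ are the {\sl triangle states}, used for
baryons ($n=3$) and glueballs ($n=2$) \cite{Tr,Cl,Sh}. For them $M_0=1$, and
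the right side of Eq.~(\ref{close}) equals $\pi$.

Consider a triangle state. If $d_j\le0$, then $2C_j^2\ge1+v_j^2$ and
$2g_j^2S_j^2\le1$, so $\beta_j>\pi/2$. By Eq.~(\ref{close}) this can happen for
at most one point. If there is no inner point, the state is stable by (A).
Otherwise we may assume $d_1<0$. Then $\beta_1>\pi/2$, and for $j\ne1$ we have
$d_j>0$ and $\beta_j<\pi/2$.

Eqs.~(\ref{CS}), (\ref{E}) and (\ref{W}) give
$$
b\,W(0,1)=bL+\sum_{j=1}^nh_j,\qquad h_j=\frac{2S_jC_j(1+v_j^2)}{g_jd_j}.
$$
From $\cot\beta=(g^2S^2-C^2)/(2gSC)$ and $g^2d=2g^2S^2-1$ we obtain
$$
\frac1{h_j}-\cot\beta_j=\frac{b^2}{2g_jS_jC_j(1+v_j^2)}>0 .
$$
The numbers $h_j$ and $\cot\beta_j$ are both negative for $j=1$ and both
positive for $j\ne1$. In either case $h_j<\tan\beta_j$. Finally,
$\pi-\beta_1=bL+\sum_{j\ne1}\beta_j$ is less than $\pi/2$, and the tangent is
superadditive on $[0,\pi/2)$. So
$$
-\tan\beta_1\ge bL+\sum_{j\ne1}\tan\beta_j .
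$$
Thus $W(0,1)<0$ and $\kappa\ge1$. Since $N=1$, the bound (\ref{bound}) gives
$\nu=0$.

\medskip
{\bf(C)} {\sl All triangle states with one, two or three massive points are
stable, for all masses and energies.}
\medskip

Next let $n=1$, with any number of cusps. In Eq.~(\ref{W}) we write
$vU-CY=v(U-bY)-C(1-v^2)Y$ and find, for $d\ne0$,
$$
\det W=EL\Big[1+\frac{2E_1}d\Big(\frac{v^2}L+\frac{C^2(1-v^2)^2}E\Big)\Big].
$$
Here $N\le1$, so Sect.~4 decides every case.

\medskip
{\bf(D)} {\sl A rotational state with one massive point is unstable if and only
if}
\be
v^2+\cos\varphi+2E_1\Big(\frac{v^2}L
+\frac{(1-v^2)^2}E\sin^2\frac\varphi2\Big)<0 .
\label{one}\ee

For the string in $R^{1,3}$ this replaces the conclusion of Ref.~\cite{Sh06}
that all hypocycloidal states with $n=1$ are unstable. Those with $M=3$ are
stable by (C). Unstable ones also exist. For $M=4$ and $M_0=1$,
Eq.~(\ref{close}) reads $\beta_1+b(4\pi-2s_1)=2\pi$. By the implicit function
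theorem it has a solution $b\to1/3$ as $s_1\to\pi/2$. This is a light mass near
the middle of an arc. Here $E_1\to0$, $\varphi\to\pi$, $v\to1/3$, and the left
side of Eq.~(\ref{one}) tends to $-8/9$.

Lastly, consider a regular state: $E_j$, $v_j$ and $L_j$ do not depend on $j$.
For even $n$ we may look for solutions whose amplitudes at the point $j$ are
proportional to $(-1)^j$. Their spectral function is (\ref{Delta}) for a single
mass and a single sheet, with $P$ replaced by $-P$. It equals $4g^2d$ at $z=0$
and is positive for large $z$, so it has a positive root if $d<0$. Together
with (A) this shows that {\sl a regular state with even $n$ is stable if and
only if $v^2+\cos\varphi\ge0$}.

\sect{7. Increment and width of unstable states}

In Refs.~\cite{Sh,Sh10} the increment of instability is interpreted as a
contribution $\Gamma_{inst}=z\Omega$ to the width of a hadron. For a state with
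one central mass $m_c$, the value $z$ is the root of the scalar equation
(\ref{F}):
\be
\frac{1-z^2}{1+z^2}=m_c\,G(z).
\label{inc}\ee

We calculate $G$ for the three-mass state of Ref.~\cite{Sh}. Its segments have
the widths $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_2$, where
$\alpha_j=\arcsin v_j$ if there are no massless folds. So the string consists
of two pieces of width $2\alpha_j$, each symmetric about the mass $m_j$,
$j=1,2$. Consider solutions that are even ($+$) or odd ($-$) about this mass.
By Eqs.~(\ref{mov}) and $E_jg_jv_j=2$, the ratio $U'/(zU)$ equals $c_j^\pm$ at
the mass and $Z_j^\pm$ at the end of the piece, where
$$
c_j^+=\frac{2g_jv_jz}{z^2+g_j^2(1+v_j^2)},\qquad c_j^-=\frac{g_jv_j}z,\qquad
Z_j^\pm=\frac{c_j^\pm+\tanh z\alpha_j}{1+c_j^\pm\tanh z\alpha_j}.
$$
A piece with the end values $U_j^+\pm U_j^-$ contributes
$2z\sum_\pm Z_j^\pm(U_j^\pm)^2$ to $q_z$. The pieces join continuously at one
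end and with the jump $a$ at the other, so $U_1^\pm-U_2^\pm=a/2$. Minimization
gives
\be
G(z)=\frac z2\bigg(\frac{Z_1^+Z_2^+}{Z_1^++Z_2^+}
+\frac{Z_1^-Z_2^-}{Z_1^-+Z_2^-}\bigg).
\label{G3}\ee
Eqs.~(\ref{inc}) and (\ref{G3}) determine the increment for arbitrary $m_1$,
$m_2$, $m_3$.

They can be compared with Ref.~\cite{Sh} in two cases. For $m_1=m_2$ the
oscillations that leave the central mass at rest obey $Z_1^\pm=0$. With
$\xi=i\om z$ and $\alpha_1=\pi\om/2$ these are exactly the two factors
independent of $m_3$ in the spectral equation of that paper. For $n=1$ we have
$G=\frac z2\coth\pi\om z$, and with $Q=\om/m_c$ Eq.~(\ref{inc}) becomes
$$
\xi(\xi^2-\om^2)+2Q(\xi^2+\om^2)\tan\pi\xi=0 .
$$
The equation quoted in Ref.~\cite{Sh} has the extra term
$2Q\xi\tan\pi\xi\,(\xi+2Q\tan\pi\xi)$. This term is ${\cal O}(\xi^3)$, so it
changes the increment but not the threshold at which the imaginary root
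appears.

At fixed $\Omega$ and $v_j$ the function $G$ does not depend on $m_c$, and
$G(z)\ge G(0)=(E-m_c)^{-1}$. So Eq.~(\ref{inc}) gives, for every unstable state
with one central mass,
\be
0<\Gamma_{inst}\le\Omega\sqrt{1-2m_c/E}\,.
\label{width}\ee
Since $G$ is continuous and nondecreasing, $\Gamma_{inst}$ decreases strictly
from $\Omega$ to $0$ as the central mass grows from zero to the threshold. The
limit $\Gamma_{inst}\to\Omega$ is the familiar rate at which a bead slides off
along a rotating rod. In Ref.~\cite{Sh} the increment tends to zero in this
limit, so the widths calculated there need revision.

\sect{Conclusion}

The linearized dynamics of a rotating closed string with $n$ masses reduces to
the system (\ref{bulk}), (\ref{jump}) with the conserved form (\ref{H}).
Exponential growth is possible only if $v_j^2+\cos\varphi_j<0$ for some mass,
and the number of growing modes does not exceed the number of such masses.

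For linear and central states this number is found exactly. Such a state is
stable precisely when it has no central mass, or a single central mass carrying
at least half of the energy. Triangle states are always stable, so they get no
additional width from classical instability. Necessary and sufficient criteria
are also obtained for all states with one mass, for states with one inner point
and all $d_j\ne0$, and for regular states with even $n$.

For the remaining hypocycloidal states with inner points we have the bound
(\ref{bound}) and, if all $d_j\ne0$, a sufficient condition of instability and
the spectral equation (\ref{Delta}), but no closed formula for $\nu$. Nonlinear
stability is not considered here.

\end{document}
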